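\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pii}{2\pi\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pairing}{\big\langle\gamma_n^{\mathrm{GW}},\varphi_n^{\mathrm{GW}}\big\rangle}

\begin{document}

\title{\bf Gromov-Witten Generating Series of Elliptic Curves\\
as Residues of an Infinite Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
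J.~Zhou proved that the stationary Gromov-Witten $n$-point function of an elliptic curve equals both a configuration space integral and a sum over set partitions of products of Bell polynomials. We give a short and elementary proof. All three quantities are the residue of one coefficient of one infinite product.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The stationary Gromov-Witten (GW) invariants of an elliptic curve can be written in closed form with theta functions \cite{BO00,OP06}. Zhou \cite{Zho23a} found two further descriptions of their generating series, one as a period and one as a sum over set partitions. This note derives both from a deformation of the Jacobi triple product.

\subsection{Review on the $n$-point function and the pairing}

Fix $n\geq1$ and $\tau$ in the upper half-plane. Put
\[
q=e^{\pii\tau}\,,\quad L=-\log|q|\,,\quad \Lambda_\tau=\pii\,\Z\oplus\pii\tau\,\Z\,,\quad
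E=\C/\Lambda_\tau\,,\quad (q)_\infty=\prod_{k\geq1}(1-q^k)\,.
\]
By the Jacobi triple product identity, the odd theta function with $\theta'(0)=1$ is
\begin{equation}\label{theta}
\theta(z)=(e^{z/2}-e^{-z/2})\prod_{k\geq1}\frac{(1-q^ke^z)(1-q^ke^{-z})}{(1-q^k)^2}
=-\frac1{(q)_\infty^3}\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}e^{(m-\frac12)z}\,.
\end{equation}

Let $F_n$ be the $n$-point generating series of disconnected stationary GW invariants of an elliptic curve. The GW/Hurwitz correspondence of Okounkov and Pandharipande \cite[Section 5]{OP06} gives
\begin{equation}\label{Fn}
F_n(z_1,\dots,z_n;q)=\sum_{\lambda}q^{|\lambda|}\prod_{i=1}^n\sum_{r\geq1}e^{(\lambda_r-r+\frac12)z_i}\,,
\end{equation}
where $\lambda$ runs over integer partitions. The inner sums converge for $\re z_i>0$ and continue meromorphically, and the invariants are the Laurent coefficients at $z=0$. As in \cite{Zho23a}, this is the only input from GW theory. The normalized series is
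\[
T_n:=\theta(z_1+\dots+z_n)\,(q)_\infty F_n\,.
\]

Next we recall the pairing defined in \cite[Sections 2 and 3]{Zho23a}. The class $\varphi_n^{\mathrm{GW}}$ is the fiberwise de Rham class of the form $(\pii)^{-n}\varpi\,dw_1\wedge\dots\wedge dw_n$, where
\begin{equation}\label{varpi}
\varpi(z,w)=\frac{\theta(z_1+\dots+z_n)}{\prod_i\theta(z_i)}
\prod_{i<j}\frac{\theta(w_i-w_j+z_i-z_j)\,\theta(w_i-w_j)}{\theta(w_i-w_j+z_i)\,\theta(w_i-w_j-z_j)}\,,
\qquad z\in\C^n,\ w\in E^n\,.
\end{equation}
The cycle $\gamma_n^{\mathrm{GW}}$ is the product of $A$-cycles $w\in a+\mathbf{i}[0,2\pi]^n$. It is ordered by requiring that $(z,a)$ lie in the domain\footnote{Only the lower bounds are displayed in the definition in \cite{Zho23a}. The upper bounds are implicit in the Fourier expansions used there; compare \cite[Equation 32]{EO06}.}
\begin{equation}\label{domain}
\mathcal D=\big\{(z,a)\in\C^{2n}\ \big|\ \re(a_i-a_j+z_i)\text{ and }\re(a_i-a_j-z_j)\text{ lie in }(0,L)\text{ for }i<j\big\}\,.
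\end{equation}
The pairing is the fiberwise integral
\begin{equation}\label{pairing}
\pairing=\frac1{(\pii)^n}\int_{a+\mathbf{i}[0,2\pi]^n}\varpi(z,w)\,dw_1\cdots dw_n\,.
\end{equation}
Since $\varpi\prod_i\theta(z_i)$ is holomorphic on $\mathcal D$, this is a meromorphic function of $(z,a)\in\mathcal D$. For other $z$ it is understood by analytic continuation.

\subsection{Three expansions of one product}

For even $m\geq2$ let $2\mathbb G_m=(m-1)!\sum_{\omega\in\Lambda_\tau\setminus\{0\}}\omega^{-m}$, summed first in the direction $\pii$. For odd $m$ let $\mathbb G_m=0$. The Eisenstein-Kronecker series $\mathcal E_m^*$ and their complete Bell polynomials $\B_m$ are given by
\begin{equation}\label{bell}
\mathcal E_m^*(z)=(\log\theta)^{(m)}(z)+2\mathbb G_m\,,\qquad
\sum_{m\geq0}\B_m(z)\frac{c^m}{m!}=\exp\Big(\sum_{m\geq1}\mathcal E_m^*(z)\frac{c^m}{m!}\Big)\,.
\end{equation}
Write $[n]=\{1,\dots,n\}$ and $z_I=\sum_{i\in I}z_i$, and let $\Pi_J$ be the set of partitions of a set $J$ into nonempty blocks. We reprove Theorems 1.1 and 1.2 of \cite{Zho23a}.

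\begin{thm}[Zhou]\label{thm1}
As meromorphic functions on $\mathcal D$,
\begin{equation}\label{main1}
\pairing=\sum_{j\in[n]}\ \sum_{\pi\in\Pi_{[n]\setminus\{j\}}}\ \prod_{I\in\pi}\frac{\B_{|I|}(z_I)}{|I|}\,.
\end{equation}
\end{thm}

\begin{thm}[Zhou]\label{thm2}
The series $T_n$ continues meromorphically to $\C^n$, and
\[
T_n(z_1,\dots,z_n;q)=\pairing\,.
\]
\end{thm}

Take commuting variables $t_i$ with $t_i^2=0$, and let $M(c)$ be the coefficient of $t_1\cdots t_n$ in
\[
Z(c)=\prod_{k\in\Z}\frac{1-q^k\exp\big(c+\sum_it_ie^{kz_i}\big)}{1-q^k\exp(c)}\,.
\]
We compute $\Res_{c=0}M(c)$ three times. Multiplying out in the $t_i$ gives the integral. Multiplying out the numerator in $e^c$ gives $T_n$. Taking the logarithm gives the sum over set partitions.

The proof in \cite{Zho23a} also obtains $\varpi$ as a residue at $c=0$, but it takes that residue before integrating. The integral then breaks into series of mixed weight, indexed by cyclic descents of permutations. These are resummed with Eulerian polynomials, and the terms of lower weight cancel by an identity for Bell polynomials in Bernoulli numbers. Theorem \ref{thm2} is then obtained by checking the difference equations and pole conditions of \cite{BO00}. A simpler proof of the elliptically completed form of \eqref{main1} was given in \cite{Zho23b}. It uses the theory of regularized integrals \cite{LZ21}, which also supplies the link to $A$-cycles, and it quotes the relation with $T_n$ from \cite{Zho23a}. Sheng and Zhou \cite{SZ26} revisit the formula through cohomology classes of Eisenstein-Kronecker forms. Theorem \ref{thm2} by itself can also be reached through traces of vertex operators, as in \cite{Mil03,EO06}; see \cite{Yan26} for related determinantal formulas.

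The argument below needs none of these tools, and it uses no result of \cite{BO00}. Beyond the standard properties of $\theta$, it requires two classical identities, due to Kronecker and Frobenius. Both are used in \cite{Zho23a} as well, and we include their short proofs.

Several ingredients have been used before. Products of this kind, and the shift of charge in Proposition \ref{propGW}, appear in \cite{Dij95,KZ95,BO00,CW04} and in Zagier's short proof of the Bloch-Okounkov theorem \cite{Zag16}. For $q>0$ and $e^c<0$, our product is the moment generating function of independent Bernoulli variables. These form the shift-mixed uniform measure on partitions, whose relation to the Frobenius determinant is explained in \cite{Bor07,BB19}. Proposition \ref{propintegral} is a case of Wick's theorem, which we check by hand. The point of this note is to keep $c$ free until the last step and to read the residue from $\log Z(c)$. There the polar terms sum to a single logarithm, so nothing remains to be cancelled.

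\subsection*{Structure of the paper}

Section \ref{secproduct} states the classical identities and defines the product. Section \ref{secevaluation} carries out the three expansions and deduces both theorems. Appendix \ref{appendix} proves the classical identities.

\subsubsection*{Notation and conventions}

\begin{itemize}
\item The empty set has exactly one partition, and an empty product equals $1$.
\item We work in the finite-dimensional algebra $R=\C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, with a fixed algebra norm. It has the basis $t^I=\prod_{i\in I}t_i$, $I\subseteq[n]$, and $[t^I]f$ is the coefficient of $t^I$ in $f$.
\item We set $U=\{z\in\C^n\mid\re z_i>0\text{ for all }i,\ \re z_{[n]}<L\}$. For $z\in U$ and $I\neq\emptyset$ one has $0<\re z_I<L$, and in particular $z_I\notin\Lambda_\tau$.
\end{itemize}

\section{Construction of the product $Z(c)$}\label{secproduct}

\subsection{The Szeg\H{o} kernel}

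For $c\notin\Lambda_\tau$ and $k\in\Z$, let
\[
S(x,c)=\frac{\theta(x+c)}{\theta(x)\theta(c)}\,,\qquad
p_k=\partial_c\log(1-q^ke^c)=\frac1{1-q^{-k}e^{-c}}\,.
\]
Recall the expansion $\theta(c)=c\exp(-\sum_m2\mathbb G_mc^m/m!)$, see \cite{Wei76}. Together with Taylor's formula for $\log\theta(x+c)$, it shows that the generating series in \eqref{bell} is $cS(z,c)$. Hence for $x\notin\Lambda_\tau$ the function $S^{\mathrm{reg}}(x,c):=S(x,c)-1/c$ is holomorphic at $c=0$. As observed in \cite{Zho23a}, its derivatives are
\begin{equation}\label{Sreg}
\partial_c^{m-1}S^{\mathrm{reg}}(x,c)\big|_{c=0}=\frac{\B_m(x)}m\,,\qquad m\geq1\,.
\end{equation}

\begin{lem}[Kronecker, see \cite{Wei76}]\label{kronecker}
With absolute and locally uniform convergence in $(x,c)$,
\[
S(x,c)=\begin{cases}
\sum_{k\in\Z}p_k\,e^{kx}\,,&0<\re x<L\,,\\[2pt]
\sum_{k\in\Z}(p_k-1)\,e^{kx}\,,&-L<\re x<0\,.
\end{cases}
\]
\end{lem}

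\begin{lem}[Frobenius \cite{Fro82}]\label{frobenius}
One has $\det\big(S(z_i+w_i-w_j,c)\big)_{i,j\in[n]}=S(z_{[n]},c)\,\varpi(z,w)$.
\end{lem}

Both lemmas are proved in Appendix \ref{appendix}.

\subsection{The product}

Since $t_i^2=0$, Taylor's formula in $R$ for a function $g$ holomorphic near $c$ reads
\begin{equation}\label{taylor}
g\Big(c+\sum_it_ix_i\Big)=\sum_{I\subseteq[n]}t^I\,g^{(|I|)}(c)\prod_{i\in I}x_i\,,\qquad x_i\in\C\,.
\end{equation}
For the same reason, any scalars $b_I$ satisfy
\begin{equation}\label{exp}
[t^J]\exp\Big(\sum_{I\neq\emptyset}b_It^I\Big)=[t^J]\prod_{I\neq\emptyset}(1+b_It^I)
=\sum_{\pi\in\Pi_J}\prod_{I\in\pi}b_I\,.
\end{equation}

\begin{dfn}
For $z\in U$ and $c\notin\Lambda_\tau$, put $f_k=\sum_it_ie^{kz_i}\in R$ and
\begin{equation}\label{Z}
Z(c)=\prod_{k\in\Z}\frac{1-q^ke^{c+f_k}}{1-q^ke^c}
=\prod_{k\in\Z}\Big(1+p_k\sum_{I\neq\emptyset}t^Ie^{kz_I}\Big)\,,\qquad M(c)=[t^{[n]}]Z(c)\,.
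\end{equation}
\end{dfn}

In both products the $k$th factor is $1+p_k(e^{f_k}-1)$. The product converges absolutely, because $\sum_k|p_ke^{kz_I}|<\infty$ for $I\neq\emptyset$ by Lemma \ref{kronecker}.

\section{Evaluation of $M(c)$}\label{secevaluation}

In this section $z\in U$ and $c\notin\Lambda_\tau$. The three propositions are independent of one another.

\subsection{$M(c)$ as an ordered $A$-cycle integral}

\begin{prop}\label{propintegral}
If $(z,a)\in\mathcal D$, then $M(c)=S(z_{[n]},c)\,\pairing$.
\end{prop}

\begin{proof}
Multiply out the second product in \eqref{Z}, and let $k_i$ be the index of the factor that supplies $t_i$. This gives
\begin{equation}\label{moments}
M(c)=\sum_{k_1,\dots,k_n\in\Z}e^{\sum_ik_iz_i}\prod_{k\in\{k_1,\dots,k_n\}}p_k\,,
\end{equation}
where each distinct value $k$ occurs once in the product.

Let $\chi_{ij}$ be $1$ if $i>j$ and $0$ otherwise. By \eqref{domain} and $z\in U$, on the cycle $\re(z_i+w_i-w_j)$ lies in $(0,L)$ for $i\leq j$ and in $(-L,0)$ for $i>j$. So Lemmas \ref{frobenius} and \ref{kronecker} give the absolutely and uniformly convergent expansion
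\[
S(z_{[n]},c)\,\varpi=\sum_{k_1,\dots,k_n\in\Z}e^{\sum_ik_iz_i}
\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\prod_{i=1}^n(p_{k_i}-\chi_{i\sigma(i)})\,e^{k_i(w_i-w_{\sigma(i)})}\,.
\]
The integral \eqref{pairing} extracts the terms independent of $w$. These are the terms in which $\sigma$ preserves every level set $I_k=\{i\mid k_i=k\}$. The inner sum therefore becomes
\[
\prod_{k\in\{k_1,\dots,k_n\}}\det(p_k-\chi_{ij})_{i,j\in I_k}\,.
\]
If $|I_k|\geq2$, the first row of the matrix minus the second is $(1,0,\dots,0)$. Thus deleting the first row and column does not change the determinant, and by induction it equals $p_k$. We recover \eqref{moments}.
\end{proof}

\subsection{$M(c)$ as the GW generating series}

\begin{prop}\label{propGW}
The series \eqref{Fn} converges on $U$, and $M(c)=S(z_{[n]},c)\,T_n$.
\end{prop}

\begin{proof}
Put $y=-e^c$. For $k<0$, divide the numerator and denominator of the $k$th factor in \eqref{Z} by $yq^k$. By \eqref{theta}, the denominators then multiply to $-e^{c/2}(q)_\infty^2\theta(c)$. The numerators multiply to
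\[
N=\exp\Big(\sum_{k<0}f_k\Big)\prod_{k\geq0}\big(1+yq^ke^{f_k}\big)\prod_{k<0}\big(1+(yq^k)^{-1}e^{-f_k}\big)\,.
\]
Since $z\in U$, the sums $\sum_{k<0}\|f_k\|$ and $\sum_{k\geq0}\|q^ke^{f_k}\|$ are finite. So $N$ expands into an absolutely convergent sum over the sets $X\subseteq\Z$ that differ from $\Z_{<0}$ in finitely many elements:
\[
N=\sum_X\operatorname{wt}(X)\exp\Big(\sum_{k\in X}f_k\Big)\,,\qquad
\operatorname{wt}(X)=\prod_{k\geq0,\ k\in X}yq^k\prod_{k<0,\ k\notin X}(yq^k)^{-1}\,.
\]
Listing $X$ in decreasing order, we can write $X=\{\lambda_r-r+m\mid r\geq1\}$ for a unique integer $m$ and partition $\lambda$. For $\lambda=\emptyset$ the weight is $y^mq^{m(m-1)/2}$, and moving one element up by $1$ multiplies the weight by $q$. Hence $\operatorname{wt}(X)=y^mq^{m(m-1)/2+|\lambda|}$. Moreover,
\[
[t^{[n]}]\exp\Big(\sum_{k\in X}f_k\Big)=\prod_{i=1}^n\sum_{k\in X}e^{kz_i}
=e^{(m-\frac12)z_{[n]}}\prod_{i=1}^n\sum_{r\geq1}e^{(\lambda_r-r+\frac12)z_i}\,.
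\]
The terms with $m=0$ form the series \eqref{Fn}, which therefore converges. The sums over $\lambda$ and $m$ separate, and \eqref{theta} gives
\[
[t^{[n]}]N=F_n\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}e^{mc+(m-\frac12)z_{[n]}}
=-e^{c/2}(q)_\infty^3\,\theta(c+z_{[n]})\,F_n\,.
\]
Dividing by $-e^{c/2}(q)_\infty^2\theta(c)$ proves the claim.
\end{proof}

\subsection{The residue of $M(c)$ as a sum over partitions}

\begin{prop}\label{propresidue}
The residue of $M(c)$ at $c=0$ is the right-hand side of \eqref{main1}.
\end{prop}

\begin{proof}
Apply \eqref{taylor} to a local branch of $g(c)=\log(1-q^ke^c)$, whose derivative is $p_k$. It shows that the $k$th factor of $Z(c)$ is the exponential of $\sum_{I\neq\emptyset}t^Ie^{kz_I}\partial_c^{|I|-1}p_k$. We sum over $k$ using Lemma \ref{kronecker}, differentiated termwise in $c$, and obtain
\begin{equation}\label{logZ}
Z(c)=\exp\Big(\sum_{I\neq\emptyset}t^I\,\partial_c^{|I|-1}S(z_I,c)\Big)\,.
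\end{equation}
Now write $S=1/c+S^{\mathrm{reg}}$. By \eqref{taylor} with $g=\log$, the terms coming from $1/c$ add up to $\log(c+\sum_jt_j)-\log c$. Therefore
\[
Z(c)=\Big(1+\frac{t_1+\dots+t_n}c\Big)\exp\Big(\sum_{I\neq\emptyset}t^I\,\partial_c^{|I|-1}S^{\mathrm{reg}}(z_I,c)\Big)\,.
\]
The exponential is holomorphic at $c=0$, so \eqref{Sreg} yields
\[
\Res_{c=0}Z(c)=(t_1+\dots+t_n)\exp\Big(\sum_{I\neq\emptyset}t^I\,\frac{\B_{|I|}(z_I)}{|I|}\Big)\,.
\]
By \eqref{exp}, the coefficient of $t^{[n]}$ is the right-hand side of \eqref{main1}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Every $z\in U$ admits some $a$ with $(z,a)\in\mathcal D$: take $a_j=-(z_1+\dots+z_j)-j\varepsilon$ with $\varepsilon>0$ small. Let $(z,a)$ be any point of $\mathcal D$ with $z\in U$. Since $\Res_{c=0}S(z_{[n]},c)=1$, the three propositions give
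\[
\pairing=T_n=\Res_{c=0}M(c)=\sum_{j\in[n]}\ \sum_{\pi\in\Pi_{[n]\setminus\{j\}}}\ \prod_{I\in\pi}\frac{\B_{|I|}(z_I)}{|I|}\,.
\]
The last expression is meromorphic on $\C^n$, so it continues $T_n$. The equalities hold on a nonempty open subset of the convex domain $\mathcal D$, and hence on all of $\mathcal D$.
\end{proof}

\begin{rem}
A fixed $z$ with all $\re z_i>0$ lies in $U$ for every sufficiently small $q$. So the formula for $T_n$ also holds coefficientwise in $q$, and thus for the formal series of GW invariants. It is symmetric in the $z_i$, so relabeling the indices in the ordering \eqref{domain} does not change the integral. It has pure weight $n-1$, where $\mathcal E_m^*$ has weight $m$.
\end{rem}

\begin{ex}
For $n=2$, equation \eqref{logZ} gives $M(c)=S(z_1,c)S(z_2,c)+\partial_cS(z_1+z_2,c)$. Its residue is
\[
T_2=\B_1(z_1)+\B_1(z_2)=\frac{\theta'}\theta(z_1)+\frac{\theta'}\theta(z_2)\,,
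\]
which is the two-point formula of \cite{BO00}.
\end{ex}

\appendix

\section{Two classical identities}\label{appendix}

The arguments here are the standard ones. The product in \eqref{theta} shows that the zeros of $\theta$ are simple and lie exactly at the points of $\Lambda_\tau$, and that
\begin{equation}\label{automorphy}
\theta(x+\pii)=-\theta(x)\,,\qquad\theta(x+\pii\tau)=-e^{-\pi\mathbf i\tau-x}\theta(x)\,.
\end{equation}
So $h(x)=S(x,c)$ has residue $1$ at $x=0$ and satisfies
\begin{equation}\label{multiplier}
h(x+\pii)=h(x)\,,\qquad h(x+\pii\tau)=e^{-c}h(x)\,.
\end{equation}

\begin{proof}[Proof of Lemma \ref{kronecker}]
Let $\sum_kb_k^+e^{kx}$ and $\sum_kb_k^-e^{kx}$ be the Fourier expansions of $S(x,c)$ in the strips $0<\re x<L$ and $-L<\re x<0$. The residue theorem for $S(x,c)e^{-kx}dx$ on $\C/\pii\Z$ gives $b_k^+-b_k^-=1$. Translation by $\pii\tau$ maps the first strip onto the second, so \eqref{multiplier} gives $q^kb_k^-=e^{-c}b_k^+$. Hence $b_k^+=p_k$ and $b_k^-=p_k-1$. The convergence statement holds because $p_k$ and $p_{-k}-1$ are $O(|q|^k)$ as $k\to+\infty$, locally uniformly in $c$.
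\end{proof}

\begin{proof}[Proof of Lemma \ref{frobenius}]
Put $P_i=z_i+w_i$ and $Q_i=w_i$. As $\theta$ is odd, the claim is
\[
\det\big(S(P_i-Q_j,c)\big)=\frac{\theta\big(c+\sum_i(P_i-Q_i)\big)}{\theta(c)}\cdot
\frac{\prod_{i<j}\theta(P_i-P_j)\,\theta(Q_j-Q_i)}{\prod_{i,j}\theta(P_i-Q_j)}\,.
\]
For $n=1$ this is the definition of $S$. For $n\geq2$, regard both sides as functions of $x=P_1$, with the other variables generic. By \eqref{automorphy} both satisfy \eqref{multiplier}. Their poles are simple and lie in the sets $Q_j+\Lambda_\tau$. Their residues at $Q_1$ are the two sides of the identity for the indices $2,\dots,n$, and so agree by induction. Both sides are alternating in $Q_1,\dots,Q_n$, so the residues agree at every $Q_j$. The difference is therefore an entire function $\sum_kb_ke^{kx}$ satisfying \eqref{multiplier}. Then $(q^k-e^{-c})b_k=0$ for all $k$. Since $c\notin\Lambda_\tau$, every $b_k$ vanishes.
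\end{proof}

\end{document}
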